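\documentclass[11pt,reqno,a4paper]{article}

\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.8cm]{geometry}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}

\renewcommand{\phi}{\varphi}
\newcommand{\R}{\mathbb R}
\newcommand{\N}{\mathbb N}
\newcommand{\cD}{\mathcal D}
\newcommand{\cH}{\mathcal H}
\newcommand{\cM}{\mathcal M}
\DeclareMathOperator{\atanh}{arctanh}
\DeclareMathOperator{\acoth}{arccoth}

\begin{document}

\title{A short proof of the equivalence of non-Gibbsianness\\
and bifurcation for the Curie-Weiss model}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We consider the Curie-Weiss model evolving under independent spin flips.
Fern\'andez, den Hollander and Mart\'inez~\cite{FHM13} proved that the limiting
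single-spin conditional probabilities are continuous at a given magnetization
precisely when there is only one optimal large-deviation trajectory ending at that
magnetization. We give a short self-contained proof, valid for all couplings, fields,
times and magnetizations. It rests on an exact identity, which turns the optimization
over trajectories into the minimization of the same function of one variable that
governs the conditional probabilities. The proof needs no Euler-Lagrange equations, no
formula for the cost between two given magnetizations, and no conditional large
deviation principle. As a by-product, we obtain the times at which Gibbsianness is
lost and recovered.
\end{abstract}


\section{Introduction and main results}
\label{S1}

After a discussion of earlier work in Section~\ref{S1.1}, we outline the argument in
Section~\ref{S1.2}. The model is defined in Section~\ref{S1.3}. Section~\ref{S1.4}
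formulates the two propositions on which the argument rests, and Section~\ref{S1.5}
the theorems. The whole proof of the equivalence is in Section~\ref{S2}.
Section~\ref{S3} is an application.


\subsection{Background and motivation}
\label{S1.1}

A Gibbs measure need not stay Gibbs under a spin-flip dynamics, as was found by van
Enter, Fern\'andez, den Hollander and Redig~\cite{EFHR02}. The same authors later
proposed an explanation~\cite{EFHR10}: the Gibbs property should fail when some final
state has several most likely histories.

For the Curie-Weiss model in zero field, K\"ulske and Le Ny~\cite{KLN07} determined
the transitions under independent spin flips by static methods. Ermolaev and
K\"ulske~\cite{EK10} treated interacting spin flips by means of trajectories, and
expressed the limiting conditional probabilities in terms of the optimal trajectory
when it is unique. For independent spin flips and arbitrary field, Fern\'andez, den
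Hollander and Mart\'inez~\cite[Theorem 1.6]{FHM13} proved that non-Gibbsianness is
\emph{equivalent} to non-uniqueness of the optimal trajectory. This is the theorem
that we reprove. It has analogues for Kac interactions (Fern\'andez, den Hollander and
Mart\'inez~\cite{FHM14}) and for Brownian spins (den Hollander, Redig and van
Zuijlen~\cite{HRZ15}). For a wide class of dynamics, Kraaij, Redig and van
Zuijlen~\cite{KRZ21} relate uniqueness of the optimal trajectory to differentiability
of the time-evolved rate function, using Hamilton-Jacobi theory.

The proof in \cite{FHM13} has three parts. A formula for the conditional
probabilities is adapted from \cite{EK10}, where it is derived from a large deviation
principle for conditioned paths. The Euler-Lagrange equation is solved and the action
is evaluated along its solutions, which gives an explicit but lengthy cost function of
the initial magnetization. Finally, the local minima of this function are followed as
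the final magnetization varies, and their values are compared by a first-order
expansion.


\subsection{Preview of the argument}
\label{S1.2}

We work with one function $G_\alpha$ on $\R$, which is affine in the final
magnetization $\alpha$.
\begin{enumerate}
\item
The time-evolved measure is proportional to $\int e^{-NG_\alpha}$. So the conditional
probabilities converge whenever $G_\alpha$ has a unique global minimizer.
\item
Adding a square to the cost of a path gives $G_\alpha$, plus a constant, plus a
nonnegative term that vanishes for exactly one path (see \eqref{key}). So optimal
paths correspond one-to-one to global minimizers of $G_\alpha$.
\item
The global minimizers are ordered in $\alpha$. So non-uniqueness forces a jump and, by
Rolle's theorem, occurs for only finitely many $\alpha$.
\end{enumerate}

The first item is the Hubbard-Stratonovich transformation (see Ellis and
Newman~\cite{EN78}). It is applied to the present problem for zero field in
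\cite{KLN07}, and to the Potts model by K\"ulske and Mei{\ss}ner~\cite{KM21}. The main
simplification is the second item. That the static and the dynamic approach can be
matched in zero field, through the Euler-Lagrange solutions, is already pointed out in
\cite[Section 3.2]{EK10}. Our identity holds for every path, and therefore gives
existence, optimality and the correspondence at once. It combines two classical
devices: time reversal (Onsager and Machlup~\cite{OM53}) and the verification argument
of optimal control (see Fleming and Soner~\cite{FS06}). It exploits the explicit
solvability of the momentum equation for independent spin flips, noted by Redig and
Wang~\cite{RW12}. The ordering in the third item is a standard exchange argument.


\subsection{The model}
\label{S1.3}

\subsubsection{Hamiltonian and dynamics}

Fix $J>0$ and $h\in\R$. For $\sigma\in\{-1,+1\}^N$, let
$m_N(\sigma):=N^{-1}\sum_{i=1}^N\sigma_i$, and let $\cM_N$ be the range of $m_N$. The
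initial measure is
\begin{equation}
\mu^N(\sigma):=\frac{e^{-H^N(\sigma)}}{Z^N},\qquad
H^N(\sigma):=-N\big[\tfrac12Jm_N(\sigma)^2+h\,m_N(\sigma)\big].
\end{equation}
The spins flip independently at rate $1$, so that their law at time $t\geq0$ is
\begin{equation}
\label{evolved}
\mu^N_t(\eta)=\sum_\sigma\mu^N(\sigma)\prod_{i=1}^Np_t(\sigma_i,\eta_i),\qquad
p_t(x,z):=\tfrac12\big(1+xz\,e^{-2t}\big).
\end{equation}

\subsubsection{Bad magnetizations}

Let $\gamma^N_t(z\mid\alpha_{N-1})$ be the $\mu_t^N$-probability that $\eta_1=z$,
given that the other spins have magnetization $\alpha_{N-1}\in\cM_{N-1}$. We say that
the \emph{specification kernel}
\begin{equation}
\gamma_t(\cdot\mid\alpha):=\lim_{N\to\infty}\gamma^N_t(\cdot\mid\alpha_{N-1})
\end{equation}
exists at $\alpha\in[-1,+1]$ when the limit exists and is the same for all sequences
$\alpha_N\in\cM_N$ tending to $\alpha$.

\begin{definition}
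{\rm (\cite{KLN07}, in the form used in \cite{FHM13}.)}
A magnetization is good at time $t$ when the specification kernel exists throughout a
neighborhood of it in $[-1,+1]$, and bad otherwise. The sequence
$\mu_t:=(\mu^N_t)_{N\in\N}$ is Gibbs when all magnetizations are good.
\end{definition}


\subsection{Optimal paths and link to specification kernel}
\label{S1.4}

\subsubsection{The cost of a path}

By a \emph{path} we mean an absolutely continuous function
$\phi\colon[0,t]\to[-1,+1]$. Its cost is
\begin{equation}
\label{cost}
I^t(\phi):=-\tfrac12J\phi(0)^2-h\phi(0)+\bar I(\phi(0))
+\int_0^tL(\phi,\dot\phi)\,ds,
\end{equation}
where $\bar I(m):=\frac{1+m}2\log(1+m)+\frac{1-m}2\log(1-m)$ and
\begin{equation}
\label{LH}
\begin{aligned}
L(m,v)&:=\sup_{p\in\R}\,[\,pv-\cH(m,p)\,]\in[0,\infty],\\
\cH(m,p)&:=\tfrac{1-m}2\,e^{2p}+\tfrac{1+m}2\,e^{-2p}-1=\cosh(2p)-m\sinh(2p)-1.
\end{aligned}
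\end{equation}
All other functions have infinite cost. For $|m|<1$ the supremum equals
\[
-\tfrac12\sqrt{4(1-m^2)+v^2}
+\tfrac12v\log\frac{\sqrt{4(1-m^2)+v^2}+v}{2(1-m)}+1,
\]
which is how $L$ is written in \cite{FHM13}. Up to a constant, $I^t$ is the
large-deviation rate function for the trajectory of the magnetization
\cite{EFHR10,EK10}. This gives $I^t$ its meaning, but is not used in our proofs.

A path is \emph{optimal for $\alpha$} when it minimizes $I^t$ subject to
$\phi(t)=\alpha$. The cost of an initial magnetization $m\in[-1,+1]$ is
\begin{equation}
C_{t,\alpha}(m):=\inf\{I^t(\phi)\colon\,\phi(0)=m,\ \phi(t)=\alpha\}.
\end{equation}

\subsubsection{Link to specification kernel}

Fix $t>0$. For $y\in\R$, $s\geq0$ and $\alpha\in[-1,+1]$, put
\begin{equation}
\label{G}
\begin{aligned}
b_s(y)&:=\atanh\big(e^{-2s}\tanh(Jy+h)\big),\\
G_\alpha(y)&:=\tfrac12Jy^2-\log\cosh b_0(y)+\log\cosh b_t(y)-\alpha\,b_t(y).
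\end{aligned}
\end{equation}
Both functions are real-analytic in $y$. Note that $b_0(y)=Jy+h$, while $b_t$ is
bounded with $b_t'>0$. (Primes denote derivatives in $y$, dots derivatives in $s$.)
Since $G_\alpha$ grows quadratically, the set
\[
\Delta_\alpha:=\{\text{global minimizers of }G_\alpha\}
\]
is nonempty and compact.

\begin{proposition}
\label{kernel}
If $\Delta_\alpha=\{\hat m\}$, then the specification kernel exists at $\alpha$ and
\begin{equation}
\gamma_t(z\mid\alpha)=\frac{e^{z\,b_t(\hat m)}}{2\cosh b_t(\hat m)},
\qquad z\in\{-1,+1\}.
\end{equation}
\end{proposition}

\subsubsection{Reduction}

\begin{proposition}
\label{reduction}
For every $\alpha\in[-1,+1]$, the map $\phi\mapsto\phi(0)$ is a bijection from the set
of optimal paths for $\alpha$ onto $\Delta_\alpha$. Moreover, $\Delta_\alpha$ is the
set of global minimizers of $C_{t,\alpha}$. In particular,
$\Delta_\alpha\subseteq[-1,+1]$.
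\end{proposition}


\subsection{Main results}
\label{S1.5}

\subsubsection{Equivalence of non-Gibbs and bifurcation}

\begin{theorem}
\label{main}
{\rm (Fern\'andez, den Hollander and Mart\'inez~\cite{FHM13}.)}
For all $J>0$, $h\in\R$, $t\geq0$ and $\alpha_0\in[-1,+1]$, the following are
equivalent:
\begin{itemize}
\item[{\rm (a)}] $\alpha_0$ is good at time $t$.
\item[{\rm (b)}] $\alpha\mapsto\gamma_t(\cdot\mid\alpha)$ is defined in a neighborhood
of $\alpha_0$ and is continuous at $\alpha_0$.
\item[{\rm (c)}] There is exactly one optimal path for $\alpha_0$.
\item[{\rm (d)}] $C_{t,\alpha_0}$ has exactly one global minimizer.
\end{itemize}
Hence $\mu_t$ is non-Gibbs if and only if some magnetization has more than one optimal
path.
\end{theorem}

\subsubsection{Gibbs versus non-Gibbs}

The function $G_\alpha$ also gives quick access to the crossover times. Let
$k(y):=\sinh(2Jy+2h)-y\cosh(2Jy+2h)$ and, for $J>1$,
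\begin{equation}
\Psi_U:=\tfrac12\acoth\Big(\max_{y\in\R}k'(y)\Big),\qquad
\Psi_*:=\tfrac12\log\coth|h|,
\end{equation}
with $\Psi_*:=\infty$ when $h=0$.

\begin{theorem}
\label{times}
{\rm (i)} If $0<J\leq1$, then $\mu_t$ is Gibbs at all times.\\
{\rm (ii)} If $J>1$, then $0<\Psi_U<\Psi_*$, and $\mu_t$ is non-Gibbs if and only if
$\Psi_U<t\leq\Psi_*$.\\
{\rm (iii)} At any time there are at most two bad magnetizations, and at most one if
$J\leq\frac32$.
\end{theorem}

\noindent
This picture is due to \cite{KLN07} for $h=0$ and to \cite{FHM13} for $h\neq0$. The
latter paper has further results on how the minimizers move with $t$ (forbidden
regions, overshoots, the order of successive bifurcations). These play no role in
Theorem~\ref{main} and are not reproved here.


\section{Proof of Propositions~\ref{kernel}--\ref{reduction} and Theorem~\ref{main}}
\label{S2}

The three statements are proved in turn in Sections~\ref{S2.1}--\ref{S2.3}.


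\subsection{Proof of Proposition~\ref{kernel}}
\label{S2.1}

\begin{proof}
Insert the Gaussian integral
\[
e^{-H^N(\sigma)}=\sqrt{\tfrac{NJ}{2\pi}}\int_\R e^{-NJy^2/2}
\prod_{i=1}^Ne^{\sigma_ib_0(y)}\,dy
\]
into \eqref{evolved}, and sum over each spin with the help of
\begin{equation}
\label{onespin}
\sum_{x=\pm1}e^{xb_0}p_t(x,z)=\cosh b_0+z\,e^{-2t}\sinh b_0
=\frac{\cosh b_0}{\cosh b_t}\,e^{zb_t}.
\end{equation}
This gives $\mu^N_t(\eta)=c_N\int_\R e^{-NG_{m_N(\eta)}(y)}\,dy$, with $c_N$
independent of $\eta$. Therefore
\begin{equation}
\label{odds}
\frac{\gamma^N_t(+1\mid\alpha_{N-1})}{\gamma^N_t(-1\mid\alpha_{N-1})}
=\frac{\int_\R e^{2b_t(y)}\,e^{-NG_{\beta_N}(y)}\,dy}
{\int_\R e^{-NG_{\beta_N}(y)}\,dy},
\qquad\beta_N:=\frac{(N-1)\alpha_{N-1}-1}{N}.
\end{equation}
Let $\alpha_N\to\alpha$. Then $G_{\beta_N}\to G_\alpha$ uniformly on $\R$, because
$b_t$ is bounded. For any open $U\ni\hat m$ we have
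$\delta:=\inf_{U^c}G_\alpha-G_\alpha(\hat m)>0$. As $G_\alpha$ is continuous and grows
quadratically, the probability density proportional to $e^{-NG_{\beta_N}}$ gives $U^c$
mass at most $e^{-N\delta+o(N)}$. Hence \eqref{odds} tends to $e^{2b_t(\hat m)}$.
\end{proof}


\subsection{Proof of Proposition~\ref{reduction}}
\label{S2.2}

We first use reversibility to move the entropy in \eqref{cost} to the fixed end of the
path.

\begin{lemma}
\label{reversal}
For every path $\phi$,
\[
\bar I(\phi(0))+\int_0^tL(\phi,\dot\phi)\,ds
=\bar I(\phi(t))+\int_0^tL(\phi,-\dot\phi)\,ds.
\]
\end{lemma}

\begin{proof}
For $|m|<1$, the substitution $p\mapsto\atanh(m)-p$ exchanges the two exponential
terms of $\cH(m,p)$. Hence $L(m,v)=v\atanh(m)+L(m,-v)$. Since $\atanh$ is the
derivative of $\bar I$, the claim holds for $r\phi$ with $0<r<1$. As $r\uparrow1$,
\[
L(rm,rv)=r\sup_{p\in\R}\big[pv+m\sinh(2p)-r^{-1}(\cosh(2p)-1)\big]
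\]
increases to $L(m,v)$, for all $|m|\leq1$ and $v\in\R$. The claim for $\phi$ follows
by monotone convergence.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{reduction}]
All paths below end at $\phi(t)=\alpha$. Fix $y\in\R$, abbreviate $b=b_s(y)$, and put
\[
R_y(\phi):=\int_0^t\big[L(\phi,-\dot\phi)+b\,\dot\phi+\cH(\phi,b)\big]\,ds.
\]
By \eqref{LH} the integrand is nonnegative. Since $\cH$ is convex in $p$, it vanishes
if and only if
\begin{equation}
\label{ode}
-\dot\phi=\partial_p\cH(\phi,b)=(1-\phi)e^{2b}-(1+\phi)e^{-2b}.
\end{equation}
This linear equation has a unique solution $\phi_y$ with $\phi_y(t)=\alpha$. It stays
in $[-1,+1]$ as $s$ decreases from $t$ to $0$, because the right-hand side is negative
at $\phi=+1$ and positive at $\phi=-1$. Thus $R_y(\phi)\geq0$, with equality exactly
for $\phi=\phi_y$.

From $\tanh b=e^{-2s}\tanh b_0$ we get $\dot b=-\sinh(2b)$, and so
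\[
\frac{d}{ds}\big[b\,\phi-\log\cosh b\big]
=b\,\dot\phi-\phi\sinh(2b)+\cosh(2b)-1=b\,\dot\phi+\cH(\phi,b).
\]
Consequently,
\[
\int_0^tL(\phi,-\dot\phi)\,ds
=R_y(\phi)+\log\cosh b_t-\alpha b_t-\log\cosh b_0+(Jy+h)\phi(0).
\]
Substituting this into \eqref{cost} via Lemma~\ref{reversal}, we arrive at the
identity
\begin{equation}
\label{key}
\boxed{\;I^t(\phi)+\tfrac12J\big(\phi(0)-y\big)^2
=\bar I(\alpha)+G_\alpha(y)+R_y(\phi).\;}
\end{equation}

Now minimize over pairs $(\phi,y)$. According to the left-hand side, a pair is
minimizing if and only if $\phi$ is optimal and $y=\phi(0)$. According to the
right-hand side, it is minimizing if and only if $y\in\Delta_\alpha$ and
$\phi=\phi_y$. This is the asserted bijection.

It follows that $\inf C_{t,\alpha}=\bar I(\alpha)+\min G_\alpha$, and that the infimum
is attained at every point of $\Delta_\alpha$. It is attained nowhere else, because
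\eqref{key} with $y=\phi(0)$ gives $C_{t,\alpha}\geq\bar I(\alpha)+G_\alpha$.
\end{proof}


\subsection{Proof of Theorem~\ref{main}}
\label{S2.3}

\begin{proof}
For $t=0$ all four statements hold: a path is a single point, and
$\gamma_0^N(z\mid\alpha_{N-1})$ is proportional to
$\exp[z(J\frac{N-1}N\alpha_{N-1}+h)]$. So let $t>0$.

Clearly (b) implies (a). The converse is the usual diagonal argument
\cite{FHM14,HRZ15}. Indeed, let $\alpha_0$ be good and $\alpha^j\to\alpha_0$. For
large $j$, choose increasing $N_j$ and $\alpha_{N_j}\in\cM_{N_j}$ within $1/j$ of
$\alpha^j$ such that $\gamma_t^{N_j+1}(\cdot\mid\alpha_{N_j})$ is within $1/j$ of
$\gamma_t(\cdot\mid\alpha^j)$. Since $\alpha_{N_j}\to\alpha_0$, we get
$\gamma_t(\cdot\mid\alpha^j)\to\gamma_t(\cdot\mid\alpha_0)$.

Let $\cD_t:=\{\alpha\in[-1,+1]\colon\,|\Delta_\alpha|\geq2\}$. By
Proposition~\ref{reduction}, both (c) and (d) say that $\alpha_0\notin\cD_t$. It
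remains to show that (a) holds off $\cD_t$ and that (b) fails on $\cD_t$. Both parts
use the ordering
\begin{equation}
\label{order}
\alpha<\tilde\alpha,\quad y\in\Delta_\alpha,\quad\tilde y\in\Delta_{\tilde\alpha}
\qquad\Longrightarrow\qquad y\leq\tilde y.
\end{equation}
To see it, add the inequalities $G_\alpha(y)\leq G_\alpha(\tilde y)$ and
$G_{\tilde\alpha}(\tilde y)\leq G_{\tilde\alpha}(y)$ to obtain
$(\tilde\alpha-\alpha)(b_t(\tilde y)-b_t(y))\geq0$.

\medskip\noindent
{\bf Step A:} \emph{{\rm (a)} holds off $\cD_t$.}
Write
\begin{equation}
\label{Phi}
G_\alpha'=(\Phi-\alpha)\,b_t',\qquad\Phi:=G_0'/b_t'.
\end{equation}
The function $\Phi$ is real-analytic on $\R$ and equals $\alpha$ on $\Delta_\alpha$
for every $\alpha$. So it is not constant, and $\Phi'$ has finitely many zeros in
$[-1,+1]$. The intervals $(\min\Delta_\alpha,\max\Delta_\alpha)\subseteq[-1,+1]$ with
$\alpha\in\cD_t$ are disjoint by \eqref{order}, and each contains a zero of $\Phi'$ by
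Rolle's theorem. Hence $\cD_t$ is finite. Its complement is therefore open in
$[-1,+1]$, and the kernel exists there by Proposition~\ref{kernel}.

\medskip\noindent
{\bf Step B:} \emph{{\rm (b)} fails on $\cD_t\cap(-1,+1)$.}
Let $\alpha_0\in\cD_t$, and let $y_-<y_+$ be two points of $\Delta_{\alpha_0}$. By
Proposition~\ref{kernel} and \eqref{order}, for all $\alpha$ outside the finite set
$\cD_t$,
\begin{equation}
\label{jump}
\frac{\gamma_t(+1\mid\alpha)}{\gamma_t(-1\mid\alpha)}\
\begin{cases}
\leq e^{2b_t(y_-)}&\text{if }\alpha<\alpha_0,\\
\geq e^{2b_t(y_+)}&\text{if }\alpha>\alpha_0.
\end{cases}
\end{equation}
Since $b_t(y_-)<b_t(y_+)$, the kernel jumps at $\alpha_0$ when $|\alpha_0|<1$.

\medskip\noindent
{\bf Step C:} \emph{{\rm (b)} fails on $\cD_t\cap\{-1,+1\}$.}
By the symmetry $(\sigma,h)\mapsto(-\sigma,-h)$, we may take $\alpha_0=-1$. With
$\theta:=\atanh(e^{-2t})$, the expression in \eqref{onespin} equals
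$\cosh(b_0+z\theta)/\cosh\theta$, so that
\begin{equation}
\label{fields}
G_\alpha(y)=\tfrac12Jy^2-\sum_{z=\pm1}\tfrac{1+z\alpha}2\log\cosh(Jy+h+z\theta)
+\log\cosh\theta.
\end{equation}
We recall the usual Curie-Weiss argument:
\begin{itemize}
\item[$(*)$]
If the fields $h+z\theta$ that have nonzero weight in \eqref{fields} are all positive
(all negative), then $\Delta_\alpha$ is a single positive (negative) point.
\end{itemize}
Indeed, for positive fields $G_\alpha(-y)>G_\alpha(y)$ for $y>0$, while $G_\alpha'$ is
negative at $0$ and convex on $[0,\infty)$, and so has at most one zero there.

Thus $-1\in\cD_t$ forces $h=\theta$. Then $G_{-1}$ is even, we may take $y_+>0$, and
\[
e^{2b_t(y)}=\frac{\cosh(Jy+2\theta)}{\cosh(Jy)}
=\cosh(2\theta)+\sinh(2\theta)\tanh(Jy).
\]
Along the sequence $\alpha_N\equiv-1$ we have $\beta_N\equiv-1$, so by symmetry the
ratio in \eqref{odds} equals $\cosh(2\theta)$ for all $N$. This is strictly smaller
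than $e^{2b_t(y_+)}$, and the second line of \eqref{jump} rules out (b).
\end{proof}


\section{Proof of Theorem~\ref{times}}
\label{S3}

We may assume that $t>0$ and $h\geq0$. By Theorem~\ref{main}, $\cD_t$ is the set of
bad magnetizations.

\begin{proof}
(i) By \eqref{fields}, $G_\alpha''\geq J-J^2\geq0$. A non-constant convex analytic
function has at most one minimizer.

\medskip\noindent
(ii) Write $u=Jy+h$. From \eqref{G} we find $b_t'=J/[\cosh(2t)+\sinh(2t)\cosh(2u)]$
and $G_0'=J(y-\tanh u)+b_t'\,e^{-2t}\tanh u$. Hence
\begin{equation}
\label{Phik}
\Phi(y)=y\cosh(2t)-k(y)\sinh(2t),\qquad\Phi'=\sinh(2t)\,[\coth(2t)-k'].
\end{equation}
Furthermore,
\begin{equation}
\label{kder}
\begin{aligned}
k'(y)&=(2J-1)\cosh(2u)-2Jy\sinh(2u),\\
k''(y)&=4J\cosh(2u)\,\big[(J-1)\tanh(2u)-Jy\big].
\end{aligned}
\end{equation}
Since $k'(y)\to-\infty$ as $|y|\to\infty$, the maximum of $k'$ is attained at some
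$y_*$, and $k''(y_*)=0$ gives $|y_*|<1-1/J$. Also $k'(y_*)\geq k'(-h/J)=2J-1>1$, so
that $0<\Psi_U<\infty$. Note that $t<\Psi_*$, $t=\Psi_*$ and $t>\Psi_*$ correspond to
$\theta>h$, $\theta=h$ and $\theta<h$, respectively. We distinguish four cases.

\smallskip\noindent
$\bullet$ $t\leq\Psi_U$. Here $\Phi'\geq0$, so the non-constant analytic function
$\Phi$ is injective. By \eqref{Phi}, each $G_\alpha$ has only one critical point, and
$\cD_t=\emptyset$.

\smallskip\noindent
$\bullet$ $t=\Psi_*$. Here $G_{-1}$ is even with $G_{-1}''(0)=J-J^2<0$, so
$-1\in\cD_t$. In view of the first case, this also shows that $\Psi_U<\Psi_*$.

\smallskip\noindent
$\bullet$ $t>\Psi_*$. Both fields $h\pm\theta$ are positive, so $\cD_t=\emptyset$ by
$(*)$.

\smallskip\noindent
$\bullet$ $\Psi_U<t<\Psi_*$. Here $\Phi'(y_*)<0$. So $y_*$ lies in no $\Delta_\alpha$,
since $G_\alpha'(y_*)=0$ implies $G_\alpha''(y_*)<0$ by \eqref{Phi}. By $(*)$, the
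minimizer $m$ of $G_{+1}$ is positive, and
\[
m=\tanh(Jm+h+\theta)>\tanh(Jm)\geq\frac{Jm}{1+Jm}.
\]
Thus $m>1-1/J>y_*$. In the same way, $h-\theta<0$ places the minimizer of $G_{-1}$
below $y_*$. The two closed sets
\[
\{\alpha\colon\,\Delta_\alpha\cap(-\infty,y_*]\neq\emptyset\},\qquad
\{\alpha\colon\,\Delta_\alpha\cap[y_*,\infty)\neq\emptyset\}
\]
are therefore nonempty. They cover $[-1,+1]$, so they have a common point $\alpha$. As
$y_*\notin\Delta_\alpha$, this point lies in $\cD_t$.

\medskip\noindent
(iii) By (i) we may take $J>1$. For $\alpha\in\cD_t$, the function $G_\alpha$ has a
local maximum strictly between $\min\Delta_\alpha$ and $\max\Delta_\alpha$, at which
again $\Phi=\alpha$. So each of the disjoint intervals in Step A contains at least two
zeros of $\Phi'$. By Rolle's theorem and \eqref{Phik}, $k''$ has at least
$2|\cD_t|-1$ zeros. On the other hand, the bracket in \eqref{kder} has at most three
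zeros, because its second derivative vanishes only at $u=0$. For $J\leq\frac32$ it is
strictly decreasing and has only one zero.
\end{proof}


\begin{thebibliography}{99}

\bibitem{EN78}
R.S.\ Ellis and C.M.\ Newman, Limit theorems for sums of dependent random variables
occurring in statistical mechanics, Z.\ Wahrsch.\ Verw.\ Gebiete 44 (1978) 117--139.

\bibitem{EFHR02}
A.C.D.\ van Enter, R.\ Fern\'andez, F.\ den Hollander and F.\ Redig, Possible loss and
recovery of Gibbsianness during the stochastic evolution of Gibbs measures, Commun.\
Math.\ Phys.\ 226 (2002) 101--130.

\bibitem{EFHR10}
A.C.D.\ van Enter, R.\ Fern\'andez, F.\ den Hollander and F.\ Redig, A large-deviation
view on dynamical Gibbs-non-Gibbs transitions, Moscow Math.\ J.\ 10 (2010) 687--711.

\bibitem{EK10}
V.\ Ermolaev and C.\ K\"ulske, Low-temperature dynamics of the Curie-Weiss model:
periodic orbits, multiple histories, and loss of Gibbsianness, J.\ Stat.\ Phys.\ 141
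(2010) 727--756.

\bibitem{FHM13}
R.\ Fern\'andez, F.\ den Hollander and J.\ Mart\'inez, Variational description of
Gibbs-non-Gibbs dynamical transitions for the Curie-Weiss model, Commun.\ Math.\
Phys.\ 319 (2013) 703--730, arXiv:1202.4205.

\bibitem{FHM14}
R.\ Fern\'andez, F.\ den Hollander and J.\ Mart\'inez, Variational description of
Gibbs-non-Gibbs dynamical transitions for spin-flip systems with a Kac-type
interaction, J.\ Stat.\ Phys.\ 156 (2014), arXiv:1309.3667.

\bibitem{FS06}
W.H.\ Fleming and H.M.\ Soner, \emph{Controlled Markov Processes and Viscosity
Solutions}, 2nd ed., Springer, New York, 2006.

\bibitem{HRZ15}
F.\ den Hollander, F.\ Redig and W.\ van Zuijlen, Gibbs-non-Gibbs dynamical
transitions for mean-field interacting Brownian motions, Stoch.\ Proc.\ Appl.\ 125
(2015), arXiv:1312.3438.

\bibitem{KRZ21}
R.C.\ Kraaij, F.\ Redig and W.B.\ van Zuijlen, A Hamilton-Jacobi point of view on
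mean-field Gibbs-non-Gibbs transitions, Trans.\ Amer.\ Math.\ Soc.\ 374 (2021),
arXiv:1711.03489.

\bibitem{KLN07}
C.\ K\"ulske and A.\ Le Ny, Spin-flip dynamics of the Curie-Weiss model: loss of
Gibbsianness with possibly broken symmetry, Commun.\ Math.\ Phys.\ 271 (2007)
431--454.

\bibitem{KM21}
C.\ K\"ulske and D.\ Mei{\ss}ner, Dynamical Gibbs--non-Gibbs transitions in the
Curie--Weiss Potts model in the regime $\beta<3$, arXiv:2011.00350.

\bibitem{OM53}
L.\ Onsager and S.\ Machlup, Fluctuations and irreversible processes, Phys.\ Rev.\ 91
(1953) 1505--1512.

\bibitem{RW12}
F.\ Redig and F.\ Wang, Gibbs-non-Gibbs transitions via large deviations: computable
examples, J.\ Stat.\ Phys.\ 147 (2012), arXiv:1202.4343.

\end{thebibliography}

\end{document}
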